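\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}

\title{Solving the Rubik's Cube Even Approximately is Hard:\\ Wide Turns and Near-Linear Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that optimally solving an $n\times n\times n$ Rubik's Cube is NP-complete in the Wide Turn and Wide Quarter Turn Metrics, settling the question left open by Demaine, Eisenstat, and Rudoy. In fact, by a reduction from graph coloring, the optimum in these metrics is NP-hard to approximate within any constant factor. The same proof covers the $n\times n\times 1$ Rubik's Square. We then determine the exponent of the best approximation ratio for the Cube, under a standard cryptographic assumption. If there are weak pseudorandom functions in $\NC^1$ (for example, if factoring Blum integers is hard), then no polynomial-time algorithm achieves ratio $n^{1-\varepsilon}$ for slice, wide, or block turns, whereas ratio $O(n)$ is achievable. The hardness results apply whether the goal is monochromatic faces or an exact location for every sticker.
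\end{abstract}

\section{Introduction}

A person holding a large Rubik's Cube turns it by gripping one face, together with some of the layers behind it, and twisting. Counting each such twist as one move gives the \emph{Wide Turn Metric} (WTM), or the \emph{Wide Quarter Turn Metric} (WQTM) if only $90^\circ$ twists are allowed. The complexity of the puzzle has so far been studied in the \emph{slice} metrics STM and SQTM, where a move turns a single layer.

Demaine, Demaine, Eisenstat, Lubiw, and Winslow \cite{ddelw} showed that $\Theta(n^2/\log n)$ slice moves are necessary and sufficient in the worst case. They asked whether the shortest solution of a given configuration can be approximated within a constant factor. Mrzyglocki, Rokicki, Perroni-Scharf, and Demaine \cite{mrpd} recently gave an algorithm that comes within a small constant factor of the counting lower bound. That guarantee is close to optimal on almost all configurations, but not on those with short solutions. The work closest to ours is that of Demaine, Eisenstat, and Rudoy \cite{der}, who proved that exact optimization is NP-complete in STM and SQTM, and also for the $n\times n\times1$ Rubik's Square. They left the wide metrics open, even for the Square with missing stickers.

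We strengthen the theorem of \cite{der} in two directions: the moves allowed, and the accuracy that is hard to achieve.
\begin{enumerate}
\item With wide turns, the Cube and the Square are NP-complete, and their optima are NP-hard to approximate within every constant factor (Theorem~\ref{thm:wide}). The same holds for \emph{block} turns, which rotate any set of consecutive layers.
\item With slice, wide, or block turns, the optimum for the Cube cannot be approximated within $n^{1-\varepsilon}$ for any $\varepsilon>0$, provided that weak pseudorandom functions exist in $\NC^1$ (Theorem~\ref{thm:crypto}).
\item That exponent is optimal: each of these metrics has an $O(n)$-approximation algorithm (Theorem~\ref{thm:alg}).
\end{enumerate}
The hypothesis of the second result is stronger than $\mathrm P\ne\mathrm{NP}$, and we do not prove NP-hardness for polynomial factors.

Several of our tools are borrowed. Clusters, and commutators applied to rectangles and strips of clusters, come from \cite{ddelw}; the strip method goes back to Lupanov \cite{lupanov}. Computing AND by a commutator is Barrington's idea \cite{barrington}. Our entropy calculation adapts the standard converse for coding with side information \cite{wz,or}. Using pseudorandom functions to show that a complexity measure is hard to estimate follows \cite{rr,kc,kw}.

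Section~\ref{sec:problems} defines the problems and develops a way to write a Boolean matrix onto a puzzle. Section~\ref{sec:coloring} presents the coloring problem that we reduce from and turns it into a guessing game. Section~\ref{sec:wide} gives the reduction for wide turns, treating the Square and the Cube together. Section~\ref{sec:crypto} proves the near-linear hardness, Section~\ref{sec:alg} gives the approximation algorithm, and Section~\ref{sec:future} lists what remains open.

\section{The puzzles and their move metrics}\label{sec:problems}

\subsection{Rubik's Cube and Rubik's Square}

The Cube has $n$ layers perpendicular to each of the three axes. The Square has $n$ rows, perpendicular to the $y$ axis, and $n$ columns, perpendicular to the $x$ axis; these are its layers. A move rotates a set of parallel layers about the axis perpendicular to them. The Square admits only $180^\circ$ flips, and for the Square the words ``quarter turn'' will mean a flip. We consider six metrics.
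\begin{center}
\begin{tabular}{lcc}
Layers turned by one move & Any angle & Quarter turns only\\ \hline
a single layer (\emph{slice}) & STM & SQTM\\
consecutive layers including an outer one (\emph{wide}) & WTM & WQTM\\
any consecutive layers (\emph{block}) & BTM & BQTM
\end{tabular}
\end{center}
Every move in the table is a BTM move. A block turn is a product of at most two wide turns, one through the same angle and one through its opposite.

A configuration is \emph{solved} if each face has a single color and no two faces share one. Fix a solved configuration $C_0$. A \emph{transformation} is a permutation of the stickers that is a product of moves. For each metric and each puzzle there are two problems, as in \cite{der}.

\begin{problem}
In the \textbf{Rubik's Cube (Square)} problem we are given a configuration $C$ and an integer $k$. We must decide whether $\OPT(C)\le k$, where $\OPT(C)$ is the least number of moves that solves $C$.
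\end{problem}

\begin{problem}
In the \textbf{Group Rubik's Cube (Square)} problem we are given a transformation $t$ and an integer $k$. We must decide whether $\OPT(t)\le k$, where $\OPT(t)$ is the least number of moves whose product is $t^{-1}$.
\end{problem}

Clearly $\OPT(t(C_0))\le\OPT(t)$. We will therefore prove upper bounds for transformations and lower bounds for configurations. An algorithm \emph{approximates within a factor $f$} if, on solvable inputs, it outputs a number between $\OPT$ and $f\cdot\OPT$. Hardness in this sense also rules out finding a solution of length at most $f\cdot\OPT$.

\subsection{Notation}

Let $N=\lfloor n/2\rfloor$. As in \cite{der}, layers have indices $\pm1,\dots,\pm N$, together with $0$ if $n$ is odd. A sticker in the interior of a face of the Cube is named by the coordinates of its cubie. In the Square, we name the top and bottom stickers of cubie $(x,y)$ by $(x,y,N)$ and $(x,y,-N)$. The coordinate vectors are $e_x,e_y,e_z$.

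Logarithms are binary, $[g,h]=ghg^{-1}h^{-1}$, and $O(\cdot)$ hides absolute constants unless a pseudorandom function has been fixed. We write $H$ for Shannon entropy and $I$ for mutual information.

\subsection{Group-theoretic approach}\label{sec:clusters}

Our hard instances have side $n=4m+2$ for some $m$, so that $N=2m+1$. Call $\cI=\{1,\dots,m\}$ the \emph{row indices} and $\cJ=\{m+1,\dots,2m\}$ the \emph{column indices}.

Let $\Omega$ be the group generated by the rotations that moves perform. For the Cube it consists of all $24$ rotations of a cube. For the Square it consists of the four diagonal sign matrices of determinant $1$. For $i\in\cI$ and $j\in\cJ$, \emph{cluster $(i,j)$} consists of the stickers
\[
\rho(j,i,N)\quad\text{and}\quad\rho(j,i,-N)\qquad(\rho\in\Omega).
\]
The stickers of the first kind form the \emph{first half} of the cluster, and the others form the \emph{second half}. Every move preserves each half, and we identify each half with $\Omega$ through $\rho$. In the Cube, the cluster contains all $48$ stickers whose coordinates have absolute values $i$, $j$, $N$ in some order. In the Square, it contains the top and bottom stickers of the four cubies $(\pm j,\pm i)$.

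Let $\Alt(\Omega)$ be the group of even permutations of the set $\Omega$. For $g\in\Alt(\Omega)$ and a Boolean matrix $M$ indexed by $\cI\times\cJ$, define a sticker permutation $g^M$ as follows. It acts as $g$ on both halves of each cluster with $M(i,j)=1$, and it fixes every other sticker. Checking one cluster at a time gives
\begin{equation}\label{eq:rules}
(gh)^M=g^Mh^M,\qquad [g^M,h^{M'}]=[g,h]^{M\wedge M'},\qquad g^{M\vee M'}=g^Mg^{M'}\ \text{ if } M\wedge M'=0.
\end{equation}
We identify a subset of $\cI\times\cJ$ with its indicator matrix.

\begin{lemma}\label{lem:rect}
Let $g\in\Alt(\Omega)$, $X\subseteq\cI$, and $Y\subseteq\cJ$. Then $g^{X\times Y}$ is a product of $O(|X|+|Y|)$ slice quarter turns. If $X$ and $Y$ are intervals, it is a product of $O(1)$ wide quarter turns.
\end{lemma}

\begin{proof}
For a direction $d\in\Omega e_y$, let $R_d$ be a quarter turn of all the layers $\{p:p\cdot d=i\}$ with $i\in X$. It fixes the clusters with $i\notin X$. On both halves of a cluster with $i\in X$, it acts as one fixed cycle $r_d$ with support $\{\rho:\rho e_y=d\}$. Similarly, for $d'\in\Omega e_x$, let $S_{d'}$ turn the layers $\{p:p\cdot d'=j\}$ with $j\in Y$. On clusters with $j\in Y$ it acts as a cycle $s_{d'}$ with support $\{\rho:\rho e_x=d'\}$.

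We claim that $[R_d,S_{d'}]=[r_d,s_{d'}]^{X\times Y}$. Group the stickers of the Cube by the multiset of absolute coordinates of their cubie, and those of the Square by the pair $(|x|,|y|)$. Moves preserve these groups. In the Cube, one absolute coordinate is always $N\notin\cI\cup\cJ$. So in either puzzle, the only groups on which both $R_d$ and $S_{d'}$ act nontrivially are the clusters in $X\times Y$. The claim follows.

The supports of the cycles $r_d$ are the left cosets of the stabilizer of $e_y$ in $\Omega$. Those of the cycles $s_{d'}$ are the left cosets of the stabilizer of $e_x$. The two stabilizers intersect trivially. Hence the two cycles $r$ and $s$ through a given $\rho$ share only that point, and $[r,s]$ is a $3$-cycle on $\{\rho,r(\rho),s(\rho)\}$. The two stabilizers generate $\Omega$, so these triples form a connected hypergraph on $\Omega$. Three-cycles with connected supports generate the alternating group. Thus $g^{X\times Y}$ is a product of $O(1)$ factors $R_d^{\pm1}$ and $S_{d'}^{\pm1}$.

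Each factor consists of $|X|$ or $|Y|$ slice quarter turns. If the set is an interval, the factor is a single block quarter turn.
\end{proof}

Suppose that $K$ divides $m$. Cut $\cI$ and $\cJ$ into \emph{windows} of $K$ consecutive indices. The \emph{offset} of an index is its place, from $1$ to $K$, in its window.

\begin{lemma}\label{lem:strip}
Let $K\ge4$. Suppose that $M(i,j)$ depends on $j$ only through the offset of $j$, or on $i$ only through the offset of $i$. Then for every $g\in\Alt(\Omega)$, the permutation $g^M$ is a product of $O(mK/\log K)$ slice quarter turns.
\end{lemma}

\begin{proof}
By symmetry we treat the first case. Let $w=\lfloor\frac12\log K\rfloor$, and divide the offsets into $\lceil K/w\rceil$ strips of size at most $w$. Fix a strip. For each subset $S$ of it, let $X_S$ be the set of rows whose ones within the strip are exactly at the offsets in $S$. Let $Y_S$ be the set of columns with offset in $S$.

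The rectangles $X_S\times Y_S$ partition the ones of $M$ in the strip. Moreover $\sum_S|X_S|=m$ and $\sum_S|Y_S|\le 2^ww\,m/K\le m$. By Lemma~\ref{lem:rect} and \eqref{eq:rules}, each strip takes $O(m)$ moves.
\end{proof}

Finally, choose two elements of $\Omega$ whose stickers in the first half of a cluster lie on different faces. Fix a double transposition $\nu\in\Alt(\Omega)$ that exchanges them, and set
\[
t_M=\nu^M,\qquad C_M=t_M(C_0).
\]
By Lemma~\ref{lem:rect}, $t_M$ is a transformation for every $M$. It is its own inverse, and it can be computed from $M$ in polynomial time. The colors on the first half of cluster $(i,j)$ in $C_M$ determine $M(i,j)$.

\subsection{Membership in NP}

All six metrics generate the same group, and a slice move costs at most four moves in any of them. Every solvable instance has a slice solution of polynomial length \cite{ddelw,der}. Hence a shortest solution is a polynomial-size certificate in every metric, and all of our decision problems are in NP.

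\section{Coloring variants}\label{sec:coloring}

\subsection{Promise Coloring is NP-hard}

\begin{problem}
In the \textbf{Promise Coloring} problem with parameters $(\ell,\delta,\Delta)$, we are given a graph $G=(V,E)$ of maximum degree at most $\Delta$. We must answer ``yes'' if $G$ is $2^\ell$-colorable, and ``no'' if every independent set has at most $\delta|V|$ vertices.
\end{problem}

We use Khot's theorem on approximate coloring, in the bounded-degree, independent-set form stated in \cite{ms}.

\begin{theorem}[Khot \cite{khot}]\label{thm:khot}
There is a constant $c_0>0$ such that, for every sufficiently large integer $\ell$, Promise Coloring is NP-hard with $\delta=2^{-c_0\ell^2}$ and some constant $\Delta=\Delta(\ell)$.
\end{theorem}

Given the parameters, define
\[
\Gamma=\tfrac12\log\frac1{2\delta}-1=\frac{c_0\ell^2-3}{2},\qquad \eta=\frac{\delta}{2\Delta}.
\]
We take $\ell$ large enough that $\Gamma\ge1$. What we need from Theorem~\ref{thm:khot} is that $\Gamma/\ell\to\infty$.

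\subsection{A guessing game}

Let $\cE$ be the multiset of ordered pairs that contains both orientations of every edge, together with $\Delta-\deg x$ copies of the \emph{loop} $(x,x)$ for every vertex $x$. Then $|\cE|=\Delta|V|$, and each vertex occurs $\Delta$ times in each coordinate. Different copies of a loop count as different elements.

In one round of the game, we choose $e=(x,y)\in\cE$ uniformly and let $v$ be $x$ or $y$ according to a fair coin. Thus $v$ is uniform on $V$. The \emph{answer} $a$ is $1$ if $v=x\ne y$, and $0$ otherwise. A player who knows $e$ and the color of $v$ in a proper coloring knows the answer. In a ``no'' instance, far more information about $v$ is needed.

\begin{lemma}\label{lem:one}
Let $G$ be a ``no'' instance, and let $Z$ be a finite random variable that is conditionally independent of $e$ given $v$. Then
\[
H(a\mid e,Z)\ge\eta\bigl(1-I(v;Z)/\Gamma\bigr).
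\]
\end{lemma}

\begin{proof}
Fix a value $z$ of $Z$. Put $f(x)=|V|\Pr[v=x\mid Z=z]$ and $A=\{x:f(x)\ge\frac12\}$. Then $\Pr[v\in A\mid Z=z]\ge\frac12$.

Suppose first that $|A|\ge2\delta|V|$. The vertices of $A$ with no neighbor in $A$ form an independent set. Hence at least $\delta|V|$ non-loop pairs of $\cE$ lie inside $A$. Given $Z=z$, a non-loop pair $(x,y)$ occurs together with answer $1$ with probability $f(x)/(2|\cE|)$, and together with answer $0$ with probability $f(y)/(2|\cE|)$. The entropy of a bit with bias $p$ is at least $2\min(p,1-p)$. So this pair contributes at least $\min(f(x),f(y))/|\cE|$ to $H(a\mid e,Z=z)$. Summing over the pairs inside $A$ gives
\[
H(a\mid e,Z=z)\ge\frac{\delta|V|}{2|\cE|}=\eta.
\]

Suppose instead that $|A|<2\delta|V|$. Conditioning on whether $v\in A$ gives
\[
H(v\mid Z=z)\le1+\tfrac12\log(2\delta|V|)+\tfrac12\log|V|=\log|V|-\Gamma.
\]
The quantity $\log|V|-H(v\mid Z=z)$ is nonnegative and has mean $I(v;Z)$. By Markov's inequality, this second case has probability at most $I(v;Z)/\Gamma$.
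\end{proof}

\subsection{Many rounds at once}

We next play one round in each \emph{cell} $h$ of a $K\times K$ array. Simple repetition would not work: a short hash of all the vertices $v_h$ would usually reveal every answer to someone who knows the pairs $e_h$. We therefore place two vertices in each cell and ask about only one of them. Let
\[
U=(V\times V)^{K\times K},\qquad Q=(\{0,1\}\times\cE)^{K\times K}.
\]
For $u\in U$ write $u_h=(u_h^0,u_h^1)$. For $q\in Q$ write $q_h=(b_h,e_h)$ and $e_h=(x_h,y_h)$.

\begin{definition}
We say that $u$ \emph{fits} $q$ if $u_h^{b_h}\in\{x_h,y_h\}$ for every cell $h$. In that case the \emph{answer array} $a(u,q)\in\{0,1\}^{K\times K}$ has a $1$ in cell $h$ exactly when $u_h^{b_h}=x_h\ne y_h$.
\end{definition}

A \emph{random fitting pair} is drawn independently in each cell, as follows. Choose $q_h$ uniformly, let $u_h^{b_h}$ be $x_h$ or $y_h$ according to a fair coin, and choose $u_h^{1-b_h}$ uniformly from $V$. Then $q$ is uniform on $Q$, while $u$ is uniform on $U$ and independent of $b=(b_h)_h$.

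\begin{lemma}\label{lem:many}
Let $G$ be a ``no'' instance, let $(u,q)$ be a random fitting pair, and let $T=T(u)$ be any function of $u$. Then
\[
H\bigl(a(u,q)\mid q,T\bigr)\ge\eta\bigl(K^2-H(T)/\Gamma\bigr).
\]
\end{lemma}

\begin{proof}
Order the cells arbitrarily and condition on a value of $b$. Put $v_h=u_h^{b_h}$ and $w_h=u_h^{1-b_h}$. The subscript $-h$ denotes all cells other than $h$.

Each answer $a_h$ is a function of $(v_h,e_h)$. Given $v_{-h}$, the pairs $e_{-h}$ are independent of $(u,e_h)$. The chain rule and Lemma~\ref{lem:one}, applied with $Z=(T,v_{-h})$, therefore give
\[
H(a\mid e,T)\ge\sum_hH(a_h\mid e,T,v_{-h})=\sum_hH(a_h\mid e_h,T,v_{-h})
\ge\eta\Bigl(K^2-\frac1\Gamma\sum_hI(v_h;T,v_{-h})\Bigr).
\]
It remains to bound the last sum on average over $b$.

Flipping $b_h$ exchanges $v_h$ with $w_h$ and leaves $v_{-h}$ unchanged. So the sum has the same average as $\sum_hI(w_h;T,v_{-h})$. Since all the vertices in $u$ are independent, for every $b$ we have
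\[
\sum_hI(w_h;T,v_{-h})\le\sum_hI(w_h;T,v,w_{<h})=\sum_hI(w_h;T\mid v,w_{<h})=I(w;T\mid v)\le H(T).\qedhere
\]
\end{proof}

\section{(Group) WTM/WQTM Rubik's Square and Cube are NP-complete}\label{sec:wide}

\subsection{Reductions}

Fix the desired approximation factor $c\ge1$. Let $c_1$ be the absolute constant from Theorem~\ref{thm:yes} below. Choose $\ell$, and then a power of two $K$, so that
\begin{equation}\label{eq:params}
\Gamma>8\,c\,c_1\ell,\qquad K\ge36,\qquad \log K\ge81\,\Gamma/\eta.
\end{equation}
These are constants, independent of the input graph.

Given an instance $G$ of Promise Coloring, let $W=|U|\,|Q|$ and $m=WK$. Then each of $\cI$ and $\cJ$ has $W$ windows. Divide $\cI$ into equal \emph{bands} of consecutive windows, one band for each $u\in U$. Divide $\cJ$ in the same way, with one band for each $q\in Q$.

Suppose that row index $i$ lies in band $u$ and has offset $\alpha$, and that column index $j$ lies in band $q$ and has offset $\beta$. Define
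\[
P(i,j)=\begin{cases}a(u,q)_{(\alpha,\beta)}&\text{if $u$ fits $q$,}\\0&\text{otherwise.}\end{cases}
\]
So when $u$ fits $q$, every window of band $u$ meets every window of band $q$ in a copy of the answer array.

Let $k=\lfloor c_1\ell WK^2/\log K\rfloor$. The reduction outputs $(t_P,k)$ for the Group problems and $(C_P,k)$ for the others. Since $W$ is polynomial in $|V|$, it runs in polynomial time.

\subsection{Intuition}

By Lemma~\ref{lem:strip}, a window can supply $K^2$ bits to the puzzle for about $K^2/\log K$ moves. Given a coloring, each row window supplies the colors of its vertices, which is $O(\ell)$ bits per cell. Each column window says which of those bits to read. This produces the right array wherever $u$ fits $q$, and garbage elsewhere. Wide turns erase the garbage cheaply, because they handle an entire band in $O(1)$ moves.

For the converse, the difficulty is that one wide move affects a great many windows. However, it treats all indices of a window alike unless its cut passes through that window. We charge each move to the window that it cuts, where it carries $O(\log K)$ bits. Between two charged moves, everything else in the solution amounts to a single permutation of $\Omega$, which is $O(1)$ bits. For large $K$ these extra bits are negligible. Lemma~\ref{lem:many} then shows that a ``no'' instance needs $\Omega(\Gamma)=\Omega(\ell^2)$ bits per cell.

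\subsection{Coloring $\to$ short wide-turn solution}

\begin{theorem}\label{thm:yes}
There is an absolute constant $c_1$ such that, for all $\ell\ge1$ and $K\ge4$, if $G$ is $2^\ell$-colorable, then $t_P$ is a product of at most $c_1\ell WK^2/\log K$ wide quarter turns.
\end{theorem}

\begin{proof}
Let $\varphi:V\to\{0,1\}^\ell$ be a proper coloring. A \emph{pointer} is a triple $p=(b,z,\sigma)$ in $\{0,1\}\times\{1,\dots,\ell\}\times\{0,1\}$, so there are $4\ell$ pointers. To each $(b,(x,y))$ with $xy\in E$, assign a pointer $(b,z,\sigma)$ such that $\varphi(x)_z=\sigma\ne\varphi(y)_z$. Loops receive no pointer.

For an entry $(i,j)$, let $u$ and $q$ be the two bands, and let $h$ be the cell given by the two offsets. For each pointer $p=(b,z,\sigma)$, define Boolean matrices by
\begin{align*}
F(i,j)=1&\iff u\text{ fits }q,\\
A_p(i,j)=1&\iff\varphi(u_h^b)_z=\sigma,\\
B_p(i,j)=1&\iff q_h\text{ has pointer }p.
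\end{align*}
If $F(i,j)=B_p(i,j)=1$, then $u_h^b$ is one of the two distinct vertices $x_h,y_h$, and $A_p(i,j)=1$ exactly when it is $x_h$. Hence $P$ is the union of the matrices $F\wedge A_p\wedge B_p$. These are disjoint because the $B_p$ are.

Let $\omega$ be a $3$-cycle on three of the four points moved by $\nu$. The three double transpositions on these four points are permuted cyclically by conjugation by $\omega$, and the product of any two of them is the third. So the map $\mu\mapsto[\mu,\omega]$ permutes them, and one of them satisfies $[[\mu,\omega],\omega]=\nu$. By \eqref{eq:rules},
\[
t_P=\prod_p\bigl[[\mu^F,\omega^{A_p}],\omega^{B_p}\bigr].
\]

The matrix $F$ is a disjoint union of at most $|U||Q|=W$ products of two bands. So $\mu^F$ takes $O(W)$ wide quarter turns by Lemma~\ref{lem:rect}. The matrix $A_p$ depends on $j$ only through its offset, and $B_p$ depends on $i$ only through its offset. By Lemma~\ref{lem:strip}, each of $\omega^{A_p}$ and $\omega^{B_p}$ takes $O(WK^2/\log K)$ slice quarter turns, and hence at most twice as many wide ones. Summing over the $4\ell$ pointers proves the theorem.
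\end{proof}

\subsection{No large independent set $\to$ no short solution: proof outline}

\begin{theorem}\label{thm:no}
If $G$ is a ``no'' instance, then every WTM solution of $C_P$ has at least $\Gamma WK^2/(4\log K)$ moves.
\end{theorem}

Fix a WTM solution of $C_P$, with $L$ moves. This also fixes the color that each face has at the end. In Step 1 we describe the effect of the solution where two windows meet. In Step 2 we bound the entropy of that description. In Step 3 we compare the bound with Lemma~\ref{lem:many}.

\subsection{Step 1: restricting the solution to two windows}

A wide move is specified by a signed coordinate direction $d$, a half-integer $\theta$, and an angle. It rotates the cubies $p$ with $p\cdot d>\theta$. Call the move \emph{internal} to a window if both $|\theta|-\frac12$ and $|\theta|+\frac12$ belong to that window. A move is internal to at most one window.

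The \emph{type} of an internal move consists of $d$, the sign of $\theta$, the angle, and the offset of $|\theta|-\frac12$. There are at most $36(K-1)$ types. The \emph{trace} of a window is the sequence of types of its internal moves, in order of time.

\begin{lemma}\label{lem:window}
Let $X$ be a row window and $Y$ a column window. Consider the permutations of $\Omega$ that a wide move induces on the first halves of the clusters $(i,j)\in X\times Y$.
\begin{enumerate}
\item If the move is internal to neither window, these permutations are all equal.
\item Otherwise, the permutation at $(i,j)$ is determined by the type of the move, the offsets of $i$ and $j$, and whether the move is internal to $X$ or to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sticker $\rho(j,i,N)$ is turned exactly when its coordinate along $d$ exceeds $\theta$. If it is turned, then $\rho$ is multiplied on the left by the rotation of the move. The coordinate along $d$ is one of $\pm i,\pm j,\pm N$, and which one depends only on $\rho$ and $d$. So the permutation is determined by $d$, the angle, the sign of $\theta$, and the comparisons of $|\theta|$ with $i$, $j$, and $N$.

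If the move is internal to neither window, these comparisons are the same throughout $X\times Y$. If it is internal to $X$, then $|\theta|<j<N$, and the offsets decide the comparison with $i$. If it is internal to $Y$, then $i<|\theta|<N$, and the offsets decide the comparison with $j$.
\end{proof}

The moves internal to $X$ or $Y$ divide the rest of the solution into stretches, some of which may be empty. By Lemma~\ref{lem:window}, each stretch induces a single permutation of $\Omega$ on all these first halves. The \emph{link word} of $(X,Y)$ has one letter for each stretch. The letter records that permutation, and whether the stretch is followed by a move internal to $X$, by a move internal to $Y$, or by the end of the solution.

\begin{lemma}\label{lem:decode}
The traces of $X$ and $Y$ and the link word of $(X,Y)$ determine the $K\times K$ submatrix of $P$ on $X\times Y$.
\end{lemma}

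\begin{proof}
By Lemma~\ref{lem:window}, for each pair of offsets these data give the permutation that the whole solution induces on the first half of the corresponding cluster. They therefore give the face on which each of its stickers finishes, and so the color of that sticker. These colors determine the entry of $P$.
\end{proof}

\subsection{Step 2: bounding the entropy}

In each band, select a window with the fewest internal moves. For $u\in U$, let $T(u)$ be the trace of the selected window, and define $T'(q)$ similarly for $q\in Q$. Let $(u,q)$ be a random fitting pair, and put $\tau=L/W$.

\begin{lemma}\label{lem:entropy}
We have $H(T(u))\le2(\tau+1)\log K$ and $H\bigl(a(u,q)\mid q,T(u)\bigr)\le81(\tau+1)$.
\end{lemma}

\begin{proof}
Since $u$ is uniform and the row bands have equal size, the expected length of $T(u)$ is at most the average number of internal moves over the $W$ row windows. The same holds for $T'(q)$ and the column windows. No move is counted twice, so
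\[
\mathbb E\,|T(u)|+\mathbb E\,|T'(q)|\le\tau.
\]

A random word from a prefix-free set over an alphabet of $S$ letters has entropy at most $\log S$ times its expected length. With an end marker appended, traces form a prefix-free set over at most $36K\le K^2$ letters. This gives the first bound.

The link word of the two selected windows has length $|T(u)|+|T'(q)|+1$. Link words form a prefix-free set over at most $3\cdot24!<2^{81}$ letters. So this link word has entropy at most $81(\tau+1)$. By Lemma~\ref{lem:decode}, it determines $a(u,q)$ once $q$ and $T(u)$ are known. This gives the second bound.
\end{proof}

\subsection{Step 3: counting the moves}

Lemmas~\ref{lem:many} and~\ref{lem:entropy} together give
\[
81(\tau+1)\ge\eta\Bigl(K^2-\frac{2(\tau+1)\log K}{\Gamma}\Bigr).
\]
Rearranging and using \eqref{eq:params},
\[
K^2\le(\tau+1)\Bigl(\frac{81}\eta+\frac{2\log K}\Gamma\Bigr)\le(\tau+1)\,\frac{3\log K}\Gamma .
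\]
Because $\Gamma\ge1$ and $K^2\ge12\log K$, it follows that $\tau\ge\Gamma K^2/(4\log K)$. As $L=\tau W$, Theorem~\ref{thm:no} is proved. \qed

\subsection{Conclusion}

\begin{theorem}\label{thm:wide}
Fix a constant $c\ge1$ and one of the metrics WTM, WQTM, BTM, BQTM. For each of the Rubik's Cube, Rubik's Square, Group Rubik's Cube, and Group Rubik's Square problems, it is NP-hard to distinguish instances with $\OPT\le k$ from instances with $\OPT>ck$. In particular, all these problems are NP-complete.
\end{theorem}

\begin{proof}
A wide quarter turn is a move in all four metrics. So if $G$ is a ``yes'' instance, Theorem~\ref{thm:yes} gives $\OPT(C_P)\le\OPT(t_P)\le k$.

Every move in these metrics is a product of at most two WTM moves. So if $G$ is a ``no'' instance, Theorem~\ref{thm:no} and \eqref{eq:params} give
\[
\OPT(t_P)\ge\OPT(C_P)\ge\frac{\Gamma WK^2}{8\log K}>ck.
\]
Theorem~\ref{thm:khot} now gives NP-hardness, and membership in NP was shown in Section~\ref{sec:problems}.
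\end{proof}

\section{(Group) Rubik's Cube is hard to approximate within $n^{1-\varepsilon}$}\label{sec:crypto}

\subsection{Reductions}

This section concerns only the Cube, and it applies to all six metrics.

\begin{definition}
A \emph{weak pseudorandom function in $\NC^1$} consists of a polynomial-time sampler of keys $\kappa$ and a polynomial-time computable bit $F(\kappa,x)$, for $x\in\{0,1\}^\lambda$, with the following two properties.
\begin{enumerate}
\item The function $F$ has fan-in-two circuits of depth $O(\log\lambda)$ in the bits of $\kappa$ and $x$.
\item Let $m$ be any polynomial in $\lambda$, and let $x_1,\dots,x_m$ be independent and uniform. Given these inputs, no randomized polynomial-time algorithm distinguishes $F(\kappa,x_1),\dots,F(\kappa,x_m)$ from independent fair bits with non-negligible advantage.
\end{enumerate}
\end{definition}

Naor and Reingold \cite{nr} construct such functions assuming that factoring Blum integers is hard, and also from the decisional Diffie--Hellman assumption. Banerjee, Peikert, and Rosen \cite{bpr} construct them from learning with errors, for suitable parameters.

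The reduction samples independent keys $\kappa_i$ for $i\in\cI$ and independent uniform inputs $x_j$ for $j\in\cJ$. It sets $M(i,j)=F(\kappa_i,x_j)$ and outputs $C_M$ or $t_M$. We will compare this instance with the one obtained from a uniformly random matrix.

\subsection{Shallow circuit $\to$ short solution}

\begin{lemma}\label{lem:barrington}
Let $F$ be computed by a fan-in-two circuit of depth $D\ge1$, and let $M(i,j)=F(\kappa_i,x_j)$ for arbitrary strings $\kappa_i$ and $x_j$. Then $t_M$ is a product of $2^{O(D)}m$ slice quarter turns.
\end{lemma}

\begin{proof}
We follow Barrington's induction \cite{barrington}. Define the \emph{cost} of a matrix $A$ as the maximum, over $g\in\Alt(\Omega)$, of the number of slice quarter turns needed for $g^A$. Each gate of the circuit defines a matrix, namely its value on each input $(\kappa_i,x_j)$. By De Morgan's law we may assume that only AND and NOT gates occur.

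The matrix of an input bit has the form $X\times\cJ$ or $\cI\times Y$, so it has cost $O(m)$ by Lemma~\ref{lem:rect}. The identity $g^{\neg A}=g^{\cI\times\cJ}(g^{-1})^A$ shows that a NOT gate adds $O(m)$ to the cost. Finally, $\Alt(\Omega)\cong A_{24}$ is a fixed perfect group, so each of its elements is a product of $O(1)$ commutators. By \eqref{eq:rules}, the cost of $A\wedge B$ is at most a constant times the sum of the costs of $A$ and $B$. Induction on the depth completes the proof.
\end{proof}

\subsection{Random matrix $\to$ no short solution}

\begin{lemma}\label{lem:count}
There is a constant $c_2>0$ such that, for uniformly random $M$, with probability $1-o(1)$ we have $\OPT(C_M)\ge c_2m^2/\log m$ in all six metrics.
\end{lemma}

\begin{proof}
There are at most $720$ solved configurations and at most $9n^2$ BTM moves. So at most $720(9n^2+1)^L$ configurations can be solved in $L$ or fewer moves. For $L=\lceil c_2m^2/\log m\rceil$ with $c_2$ small, this number is $o(2^{m^2})$. The $2^{m^2}$ configurations $C_M$ are all different.
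\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:crypto}
Suppose that a weak pseudorandom function exists in $\NC^1$. Fix $\varepsilon>0$ and any of the six metrics. Then no randomized polynomial-time algorithm approximates the optimum of the Rubik's Cube problem, or of the Group Rubik's Cube problem, within a factor $n^{1-\varepsilon}$.

Suppose further that, for some $\gamma>0$, the function withstands attacks using time and samples $2^{\lambda^\gamma}$, with advantage at most $2^{-\lambda^\gamma}$. Then the same holds for the factor $n/(\log n)^{c_3}$, for some constant $c_3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:barrington}, there is a constant $s$, independent of $m$, such that the instances produced by the reduction have $\OPT\le\lambda^sm$ for large $\lambda$. Take $m=\lambda^{\lceil2s/\varepsilon\rceil}$.

Suppose that some algorithm achieves the factor $n^{1-\varepsilon}$ with probability at least $2/3$. On the instances produced by the reduction, a correct output is at most
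\[
n^{1-\varepsilon}\lambda^sm=O(m^{2-\varepsilon/2}).
\]
On almost all uniformly random matrices, a correct output is at least $c_2m^2/\log m$ by Lemma~\ref{lem:count}. For large $\lambda$, the algorithm therefore distinguishes the two distributions of $M$ with advantage at least $1/4$.

We turn this into an attack on $F$ by a hybrid argument. Given $m$ inputs and $m$ challenge bits, use the inputs as the $x_j$ and choose $i\in\cI$ uniformly. Fill the rows before $i$ using fresh keys, fill row $i$ with the challenge bits, and fill the later rows with fair bits. Then run the distinguisher. Consecutive hybrids telescope, so the attack has advantage at least $1/(4m)$. It runs in time polynomial in $m$ and $\lambda$, which contradicts the security of $F$.

For the second statement, take $m=2^{\lceil\lambda^{\gamma/2}\rceil}$. Then $\lambda^s\le(\log m)^{2s/\gamma}$, so the same argument works with $c_3=2s/\gamma+2$.
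\end{proof}

\section{Rubik's Cube can be approximated within $O(n)$}\label{sec:alg}

A solvable Cube of side $n$ can be solved with $O(n^2/\log n)$ slice moves in polynomial time \cite{ddelw,mrpd}. We call this the \emph{general algorithm}. To obtain an approximation guarantee when the optimum is small, we first shrink the Cube. In this section $n$ is arbitrary.

Call $1,\dots,N-1$ the \emph{inner} indices. Two inner indices $i,i'$ are \emph{twins} in $C$ if changing one coordinate of a sticker from $i$ to $i'$, or from $-i$ to $-i'$, never changes its color. This is an equivalence relation, and it can be computed in polynomial time.

\emph{Deleting} an inner index $i$ means removing the layers $\pm i$ on all three axes, which leaves a smaller Cube. A slice solution remains a solution when the turns of deleted layers are omitted. Conversely, suppose that each deleted index is assigned to a surviving twin. Then a slice solution of the smaller Cube \emph{lifts} to a solution of $C$: whenever a layer turns, we also turn the layers assigned to it. This works because every sticker keeps the same color as its representative throughout.

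\begin{theorem}\label{thm:alg}
For the Rubik's Cube problem, a solution of length $O(n)\cdot\OPT$ can be found in polynomial time in each of the six metrics. In the wide and block metrics, the ratio is $O(n/\log n)$.
\end{theorem}

\begin{proof}
We may assume that $n\ge4$ and that $C$ is not solved. Half turns can be replaced by pairs of quarter turns.

\emph{Wide and block metrics.} Divide the inner indices into $s$ maximal runs of consecutive twins. Suppose that a WTM solution has no move with $|\theta|=i+\frac12$. Then two stickers that differ only by $i$ versus $i+1$ (or $-i$ versus $-i-1$) in one coordinate always move together. They finish on the same face, so $i$ and $i+1$ are twins. Hence $s-1\le2\,\OPT$ in each of the four metrics.

Keep one index from each run, and apply the general algorithm to the resulting Cube, whose side is at most $2s+3$. Each of its moves lifts to one block turn. The length is $O(s^2/\log(s+1))$, which is $O(n/\log n)\cdot\OPT$.

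\emph{Slice metrics.} The inner indices whose layers are never turned in an optimal solution are twins of one another, for the same reason. Let $Z$ be a largest twin class, and let $s-1$ be the number of inner indices outside $Z$. Then $s\le\OPT+1$.

If $|Z|\le s$, then $n=O(s)$ and the general algorithm suffices. Otherwise, delete all but $s$ indices of $Z$, and solve the resulting Cube of side $O(s)$ in $O(s^2)$ moves. For some surviving $z\in Z$, only $O(s)$ of these moves turn layers $\pm z$. Delete the other indices of $Z$ from this solution, and lift it with all of $Z$ assigned to $z$. The length is $O(s^2+sn)=O(n)\cdot\OPT$.
\end{proof}

\section{Future work}\label{sec:future}

The strongest statement one could hope for is that the factor $n^{1-\varepsilon}$ is hard in every metric assuming only $\mathrm P\ne\mathrm{NP}$. We obtain that factor only under a cryptographic hypothesis. Lemma~\ref{lem:barrington} points to an obstacle. Suppose that explicit configurations $C_M$ were shown to need $m^{1+\varepsilon}$ moves. Then $M(i,j)$, as a function of the $O(\log m)$ bits of $i$ and $j$, would need circuit depth linear in its number of inputs. To our knowledge, no such bound is known for any function computable in exponential time.

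Two narrower questions also remain. In Section~\ref{sec:wide}, the window size grows very quickly with $c$, and it would be interesting to prove NP-hardness for a factor such as $(\log n)^{\Omega(1)}$. In addition, Lemma~\ref{lem:barrington} uses the fact that $A_{24}$ is perfect, which fails for the group $A_4$ of the Square. Our results therefore do not determine the best approximation exponent for the Square.

\end{document}
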